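\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sinf}{S_\infty}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\subjclass{03E15, 03C35, 20B27}

\begin{document}

\title[Normal forms for oligomorphic groups]{Normal forms, and the
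isomorphism problem for oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed group of permutations of the natural numbers is oligomorphic if it
has finitely many orbits on $n$-tuples for every $n$. Nies, Schlicht and Tent
proved that topological isomorphism of these groups is essentially countable,
and that it is classwise Borel bireducible with isomorphism on a Borel class
of countable structures in a finite signature.

We give a short proof of both results. Henkin's construction picks one group
from each conjugacy class, and the conjugacy classes inside an isomorphism
class can be described by finite sets of pairs of tuples. So each group has
countably many normal forms, which can be listed in a Borel way. The argument
also covers the groups that are merely isomorphic to oligomorphic ones.
\end{abstract}

\maketitle

\section{Introduction}

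We write $\Sinf$ for the Polish group of all permutations of $\omega$, and
$\cU$ for the standard Borel space of its closed subgroups. A group
$G\in\cU$ is \emph{oligomorphic} if it has finitely many orbits on $\omega^n$
for every $n$. It is \emph{quasi-oligomorphic} if it is isomorphic to an
oligomorphic group. We denote the two classes by $\cO$ and $\cQ$. Isomorphism
of groups always means topological isomorphism, and conjugacy means conjugacy
in $\Sinf$.

Let $E,F$ be equivalence relations on standard Borel spaces $X,Y$. A
\emph{Borel reduction} of $E$ to $F$ is a Borel map $f\colon X\to Y$ with
$xEx'\Leftrightarrow f(x)Ff(x')$. If $E$ has such a reduction to a Borel
equivalence relation whose classes are countable, then $E$ is
\emph{essentially countable}. We also need a notion due to Friedman and Motto
Ros~\cite{FM}, under the name it has in~\cite{NST}.

\begin{definition}
$E$ and $F$ are \emph{classwise Borel bireducible} if there are Borel
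reductions in both directions that induce mutually inverse maps between $X/E$
and $Y/F$.
\end{definition}

Kechris, Nies and Tent~\cite{KNT}, and independently Rosendal and
Zielinski~\cite{RZ}, showed that isomorphism on $\cO$ is classifiable by
countable structures. Nies, Schlicht and Tent~\cite{NST} sharpened this as
follows.
\begin{enumerate}
\item[(I)] Isomorphism on $\cO$ is essentially countable
\cite[Theorem~4.3]{NST}.
\item[(II)] It is classwise Borel bireducible with isomorphism on an
isomorphism invariant Borel set of countable structures in a finite signature
\cite[Theorem~3.1]{NST}.
\item[(III)] The class $\cQ$ is Borel, and the isomorphism relations on $\cQ$
and $\cO$ are Borel bireducible \cite[Section~4.3]{NST}.
\end{enumerate}
We give a direct proof of these statements that relies on no result
of~\cite{NST}. Statements (I) and (III) are contained in
Theorem~\ref{thm:EC}, and (II) is Theorem~\ref{thm:models}.

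\subsection{The approach via coarse groups}
The proof in~\cite{NST} begins with (II). The structure it attaches to $G$ is
the coarse group, which consists of the cosets of the open subgroups. These
structures are axiomatised, a Polish group of filters is built from each model
of the axioms, and $\Pi^1_1$ uniformisation is used to represent that group
inside $\Sinf$. Then (I) is derived from (II) by means of the L\'opez-Escobar
theorem and a criterion of Hjorth and Kechris \cite[Theorem~4.3]{HK}.

A second route to (I) appears in \cite[Section~8.5]{Blog}. It shows that
bi-interpretability of $\omega$-categorical theories is given by a
$\Sigma^0_2$ condition, and then appeals to (II) and to another theorem
of~\cite{HK}. Nies and Schlicht~\cite{NS} later extended the duality behind
(II) to an equivalence of categories for wider classes of groups, using
groupoids of cosets.

\subsection{The approach via normal forms}
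We stay inside the space of permutation groups. First we choose in a Borel way
one member of each conjugacy class in $\cO$, and call it a normal form. Then we
show that each oligomorphic copy of a group $G$ is conjugate to an action of
$G$ that is specified by a finite object. It follows that the normal forms
isomorphic to $G$ can be listed by Borel functions of $G$. This gives (I) and
(III) at once, and for (II) it remains to code a countable set of reals by a
structure. The axioms, the filter group, uniformisation and the theorems of
Hjorth and Kechris are not needed.

Both steps build on known ideas. The first-order theory of the orbit relations
was used in \cite[Proposition~4.2]{NST} to show that conjugacy on $\cO$ is
smooth, and it also enters the proof of (I) there. We reprove this fact, and
add the step back from the theory to a group. (That step could also be taken
from Burgess's selection theorem~\cite{Burgess}.) Describing one action as a
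quotient of a set of tuples from another is the idea behind the theorem of
Coquand, Ahlbrandt and Ziegler~\cite{AZ} on bi-interpretability. The principle
that countably many real invariants for each object yield essential
countability underlies \cite[Theorem~4.3]{HK}. Nies and Paolini~\cite{NP}
obtain smoothness for subclasses of $\cO$ in which suitable open subgroups can
be singled out invariantly. Our point is that, for the upper bound, one can
try all the finite descriptions and keep those that work.

\subsection{Preliminary: Borel conditions on groups}\label{ss:prelim}
A \emph{tuple} is an element of $\omega^{<\omega}$. For a group $G\le\Sinf$,
we write $G_a$ for the stabiliser of a tuple $a$, and $a\sim_G b$ if $ga=b$
for some $g\in G$. More generally,
$(a_1,\dots,a_n)\sim_G(b_1,\dots,b_n)$ means that a single $g\in G$ sends each
tuple $a_i$ to $b_i$. This holds just if $|a_i|=|b_i|$ for all $i$ and the two
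concatenations are related by $\sim_G$.

The sets $\{g\colon ga=b\}$ form a base of $\Sinf$. So a closed group $G$ is
determined by $\sim_G$, and the Effros Borel structure on $\cU$ is generated by
the sets $\{G\colon a\sim_G b\}$. Therefore any condition on $G$ that is
expressed from $\sim_G$ with quantifiers over countable sets is Borel. For
instance, $\cO$ is Borel. A map $G\mapsto H$ into $\cU$ is Borel as soon as
each statement $a\sim_H b$ is a Borel condition on $G$. When we number the
classes of an equivalence relation on a countable set, we do so in the order
in which they first appear in a fixed listing of that set. This again needs
only quantifiers over countable sets.

Besides Henkin's proof of the completeness theorem, we use three textbook
facts.
\begin{enumerate}
\item[(F1)] If the automorphism group of a countably infinite structure in a
countable language is oligomorphic, then all countable models of its theory
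are isomorphic \cite[Theorem~7.3.1]{Hodges}.
\item[(F2)] A subgroup of a Polish group that is Polish in the subspace
topology is closed \cite[Proposition~2.2.1]{Gao}.
\item[(F3)] A Borel injection between standard Borel spaces has Borel range
and Borel inverse \cite[15.2]{Kechris}. In particular, this applies to the map
$G\mapsto{\sim_G}$ on $\cU$.
\end{enumerate}

\section{Normal forms for oligomorphic groups}

This section proves the following theorem, from which (I)--(III) will be read
off.

\begin{theorem}\label{thm:list}
The class $\cQ$ is Borel. There are a Borel set $\cN\subseteq\cO$ and Borel
maps $f_n\colon\cQ\to\cN$, for $n\in\omega$, such that each $G\in\cQ$ satisfies
\begin{equation}\label{eq:list}
\{f_n(G)\colon n\in\omega\}=\{H\in\cN\colon H\cong G\}.
\end{equation}
\end{theorem}

\subsection{Choosing a group in each conjugacy class}

\begin{lemma}\label{lem:select}
There is a Borel map $\nu\colon\cO\to\cO$ such that $\nu(G)$ is conjugate to
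$G$ and depends only on the conjugacy class of $G$.
\end{lemma}

\begin{proof}
Let $\cE_G$ be the structure on $\omega$ that has, for each $n\ge1$, the
restriction of $\sim_G$ to $n$-tuples as a relation of arity $2n$. A
permutation $\alpha$ carries $\cE_G$ to $\cE_{\alpha G\alpha^{-1}}$. So the
first-order theory $T_G$ of $\cE_G$ depends only on the conjugacy class of $G$.
It is a Borel function of $G$, because quantifiers range over $\omega$.

Henkin's construction assigns to each complete theory $T$ in this language
that has an infinite model a model $M_T$ with domain $\omega$, and it does so
in a Borel way. Indeed, add constants $c_0,c_1,\dots$, and fix once and for
all a set of Henkin witness axioms and a list of the sentences of the enlarged
language. Starting from $T$ and the witness axioms, go through the list. Add
each sentence if this preserves consistency, and add its negation otherwise.
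Since proofs are finite, each decision is a Borel condition on $T$. The
constants, modulo the equalities in the resulting theory, form an infinite
model of $T$. Numbering its elements gives $M_T$.

Since $G\le\Aut(\cE_G)$, by (F1) some permutation $\alpha$ carries $\cE_G$ to
$M_{T_G}$. Thus $M_{T_G}=\cE_H$ for the conjugate $H=\alpha G\alpha^{-1}$. A
closed group $H$ is determined by $\cE_H$, so we may put $\nu(G)=H$. This group
depends only on $T_G$. The map $\nu$ is Borel because $\sim_{\nu(G)}$ is read
off from $M_{T_G}$.
\end{proof}

\subsection{Listing the conjugacy classes in an isomorphism class}
Let $P$ be the countable set whose elements are the finite sets of pairs of
tuples.

\begin{lemma}\label{lem:copies}
For each $p\in P$ there are a Borel set $\cD_p\subseteq\cU$ and a Borel map
$G\mapsto G^p$ from $\cD_p$ to $\cO$ with the following properties.
\begin{enumerate}
\item[(a)] If $G\in\cD_p$, then $G^p\cong G$.
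\item[(b)] If $G\in\cU$, $H\in\cO$ and $G\cong H$, then there is $p$ such that
$G\in\cD_p$ and $G^p$ is conjugate to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $G\in\cU$, consider the $G$-invariant relation
\[
R_p=\{(c,d)\colon (c,d)\sim_G(a,b)\text{ for some }(a,b)\in p\}.
\]
We define $\cD_p$ by three conditions on $G$. The first one is clearly Borel:
\begin{enumerate}
\item[(i)] $R_p$ is an equivalence relation on some set of tuples, and has
infinitely many classes.
\end{enumerate}
Assuming (i), number the classes as $X_0,X_1,\dots$. The group $G$ permutes
them, so $gX_i=X_{\theta(g)(i)}$ defines a homomorphism
$\theta\colon G\to\Sinf$. It is continuous, because an element that fixes one
tuple in $X_i$ fixes $X_i$. Put $G^p=\theta(G)$. For $u,v\in\omega^n$ we have
\begin{equation}\label{eq:orbits}
u\sim_{G^p}v\ \Longleftrightarrow\
(a_i)_{i<n}\sim_G(b_i)_{i<n}\text{ for some }a_i\in X_{u_i},\ b_i\in X_{v_i}.
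\end{equation}
The other two conditions are:
\begin{enumerate}
\item[(ii)] $G^p$ has finitely many orbits on $\omega^n$ for every $n$;
\item[(iii)] for each $m\in\omega$ there is $n$ such that every $g\in G$ that
fixes the classes $X_0,\dots,X_{n-1}$ also fixes $m$.
\end{enumerate}
Condition (ii) is Borel by \eqref{eq:orbits}. Condition (iii) is Borel because
$n$ fails to work for $m$ just if
\[
(a_0,\dots,a_{n-1},m)\sim_G(b_0,\dots,b_{n-1},m')
\]
for some $a_i,b_i\in X_i$ and some $m'\neq m$.

\smallskip
(a) Condition (iii) says precisely that $\theta$ is injective and that its
inverse is continuous. So if $G\in\cD_p$, then $G^p\cong G$. The group $G^p$ is
closed by (F2) and oligomorphic by (ii). By \eqref{eq:orbits}, the map
$G\mapsto G^p$ is Borel.

\smallskip
(b) Let $\phi\colon G\to H$ be an isomorphism, and let $x_1,\dots,x_k$
represent the orbits of $H$ on $\omega$. As $\phi$ is continuous, there are
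tuples $a_1,\dots,a_k$ with $\phi(G_{a_i})\le H_{x_i}$. By extending them, we
may assume that their lengths are distinct, so that their $G$-orbits are
disjoint. Let $D=Ga_1\cup\dots\cup Ga_k$. Then
\[
\pi(ga_i)=\phi(g)x_i
\]
is a well-defined map from $D$ onto $\omega$, and $\pi(ga)=\phi(g)\pi(a)$ for
all $a\in D$ and $g\in G$.

The group $G$ has finitely many orbits on $D\times D$. This is obvious if $G$
is oligomorphic. In general, use the continuity of $\phi^{-1}$ to find a tuple
$y$ such that $\phi^{-1}(H_y)$ fixes every $a_i$. Then
$(\phi(g)y,\phi(g')y)\mapsto(ga_i,g'a_j)$ is a well-defined map from
$Hy\times Hy$ onto $Ga_i\times Ga_j$. It sends $H$-orbits onto $G$-orbits, and
$H$ has finitely many orbits on $Hy\times Hy$.

Hence the $G$-invariant equivalence relation
$\{(a,b)\in D\times D\colon\pi(a)=\pi(b)\}$ is a finite union of orbits. It
equals $R_p$ if we let $p$ consist of one pair from each of these orbits. So
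(i) holds, and the classes $X_i$ are the fibres of $\pi$. Let $\alpha(i)$ be
the value of $\pi$ on $X_i$. Then $\alpha\in\Sinf$, and
$\alpha\theta(g)\alpha^{-1}=\phi(g)$ for all $g\in G$. Thus
$\alpha G^p\alpha^{-1}=H$, and $\theta$ is an isomorphism of $G$ onto $G^p$. In
particular, (ii) and (iii) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Lemma~\ref{lem:copies}, $\cQ=\bigcup_p\cD_p$, which is Borel. The set of
\emph{normal forms}
\[
\cN=\{H\in\cO\colon\nu(H)=H\}
\]
is Borel, and contains the range of $\nu$. Fix a list $p_0,p_1,\dots$ in which
every element of $P$ occurs infinitely often. For $G\in\cQ$ put
\[
f_n(G)=\nu(G^{p_m}),\quad\text{where $m\ge n$ is least with }G\in\cD_{p_m}.
\]
Each $f_n$ is Borel, and $f_n(G)$ is a normal form isomorphic to $G$.
Conversely, let $H\in\cN$ be isomorphic to $G$. By Lemma~\ref{lem:copies}(b),
$H$ is conjugate to $G^{p_n}$ for some $n$ with $G\in\cD_{p_n}$. So
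$H=\nu(H)=\nu(G^{p_n})=f_n(G)$.
\end{proof}

\section{Consequences for the isomorphism relation}

\subsection{Essential countability}

\begin{theorem}\label{thm:EC}
Isomorphism on $\cN$ is a Borel equivalence relation with countable classes.
The isomorphism relations on the Borel sets $\cN$, $\cO$ and $\cQ$ are pairwise
classwise Borel bireducible. In particular, isomorphism of oligomorphic groups
and isomorphism of quasi-oligomorphic groups are essentially countable.
\end{theorem}

\begin{proof}
By \eqref{eq:list}, groups $G,H\in\cN$ are isomorphic just if $H=f_n(G)$ for
some $n$. This gives the first statement. Since $f_0(G)\cong G$ for all
$G\in\cQ$, the map $f_0$ and the inclusions $\cN\subseteq\cO\subseteq\cQ$
provide the required reductions.
\end{proof}

\subsection{Interchanging groups with countable structures}

\begin{theorem}\label{thm:models}
There is an isomorphism invariant Borel set $\cC$ of structures with domain
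$\omega$, in a signature with two binary relation symbols, such that the
isomorphism relations on $\cO$ and on $\cC$ are classwise Borel bireducible.
\end{theorem}

\begin{proof}
Number the pairs of tuples, and identify each group $H\in\cN$ with $\sim_H$. By
(F3), this turns $\cN$ into a Borel subset of $\cP(\omega)$. For $G\in\cO$, let
$I(G)\subseteq\cP(\omega)$ be the nonempty countable set in \eqref{eq:list}.
Then $G\cong H$ just if $I(G)=I(H)$.

For a nonempty countable $I\subseteq\cP(\omega)$, let $A(I)$ be the structure
on the disjoint union $\omega\sqcup I$ with the usual order $<$ on $\omega$,
and the membership relation $\varepsilon$ between $\omega$ and $I$. As
$(\omega,<)$ is rigid, $A(I)\cong A(J)$ just if $I=J$. List the elements of
$A(I(G))$ as $0,f_0(G),1,f_1(G),\dots$ and delete repetitions. This yields a
copy $\cS(G)$ of $A(I(G))$ with domain $\omega$, and $\cS$ is a Borel reduction
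of isomorphism of groups to isomorphism of structures. Let $\cC$ be the closure
of its range under isomorphism.

A structure $M=(\omega,<,\varepsilon)$ is isomorphic to some $A(I)$ just if it
satisfies the following Borel conditions.
\begin{itemize}
\item The relation $<$ is a linear order of an infinite set
$F\subsetneq\omega$, in which each element has finitely many predecessors.
\item The relation $\varepsilon$ is contained in $F\times(\omega\setminus F)$.
\item The sets $r_x=\{i\colon e_i\mathrel{\varepsilon}x\}$, for $x\notin F$,
are pairwise distinct. Here $e_0<e_1<\cdots$ are the elements of $F$.
\end{itemize}
In that case $I=\{r_x\colon x\notin F\}$. Let $\cH(M)=r_x$ for the least number
$x\notin F$. This is a Borel function of $M$. Such an $M$ belongs to $\cC$ just
if
\[
\cH(M)\in\cN\quad\text{and}\quad
\{r_x\colon x\notin F\}=\{f_n(\cH(M))\colon n\in\omega\}.
\]
Hence $\cC$ is Borel. We have $\cS(\cH(M))\cong M$ for $M\in\cC$, and
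$\cH(\cS(G))\cong G$ for $G\in\cO$. Since $\cS$ is a reduction, so is $\cH$,
and they induce mutually inverse maps on isomorphism classes.
\end{proof}

\subsection{The same conclusion for coarse groups}
The proof of (I)--(III) is now complete. We add a short argument that the
structures in (II) can be taken to be the coarse groups, as they are
in~\cite{NST}. As in Lemma~\ref{lem:copies}, we try all the candidates and test
the outcome, so that no axioms are required.

The \emph{coarse group} of $G$ is the set of cosets of open subgroups of $G$,
with the ternary relation $AB\subseteq C$. We take the following from
\cite[Section~3.3]{KNT}. These cosets can be listed without repetition as
$C^G_0,C^G_1,\dots$, by Borel maps from $\cO$ to the Effros space of $\Sinf$.
The resulting copy $\cM(G)$ of the coarse group with domain $\omega$ is a Borel
function of $G$, and $G\cong H$ just if $\cM(G)\cong\cM(H)$.

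\begin{prop}
The closure $\cB$ of $\{\cM(G)\colon G\in\cO\}$ under isomorphism is Borel.
There is a Borel map $\cG\colon\cB\to\cO$ such that $\cM(\cG(M))\cong M$ for
$M\in\cB$, and hence $\cG(\cM(G))\cong G$ for $G\in\cO$.
\end{prop}

\begin{proof}
For a closed set $C\subseteq\Sinf$, let
$\tr(C)=\{(u,gu)\colon u\in\omega^{<\omega},\,g\in C\}$. This set determines
$C$ and is a Borel function of $C$. For a group $H$ it equals $\sim_H$.

In a coarse group, $U$ is a subgroup just if $UU\subseteq U$, and
$A\subseteq B$ just if $AU\subseteq B$ for some subgroup $U$. The left cosets
of a subgroup $W$ are the minimal elements $A$ with $AW\subseteq A$. We use
these first-order definitions in an arbitrary structure $M$ on $\omega$ with a
ternary relation. Suppose that $W\in M$ has infinitely many left cosets, and
list them in increasing numerical order as $A_0,A_1,\dots$. For $S\in M$, let
$\tau(S)$ be the set of pairs $(u,v)$ of tuples of equal length such that
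\[
\text{some $S'\subseteq S$ satisfies $S'A_{u_i}\subseteq A_{v_i}$ for all $i$.}
\]
Call $W$ \emph{good} if $\bigcup_S\tau(S)=\tr(H)$ for some $H\in\cO$, and
\[
\{(S,j)\colon\tau(S)=\tr(C^H_j)\}
\]
is the graph of an isomorphism $M\to\cM(H)$. By (F3), this is a Borel condition
on $(M,W)$, and $H$ is a Borel function of $(M,W)$. If $M$ has a good element,
then $M\in\cB$.

Conversely, let $M$ be a copy of the coarse group of some $G\in\cO$. Following
\cite[Lemma~3.3]{NST}, where the idea is credited to Tsankov, let $W=G_a$ for a
tuple $a$ that meets every orbit of $G$ on $\omega$. The action of $G$ on the
left cosets of $W$ is its action on the set of tuples $Ga$, and every number
occurs in one of these tuples. So there are infinitely many cosets, and by (F2)
the action defines an isomorphism $\theta$ of $G$ onto a group $H\in\cO$. For
each $S\in M$ and all tuples $u,v$ of equal length, the set
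\[
\{g\in S\colon gA_{u_i}=A_{v_i}\text{ for all }i\}
\]
is either empty or a coset of an open subgroup. Hence
$\tau(S)=\tr(\theta(S))$. Therefore $W$ is good, the isomorphism being
$S\mapsto\theta(S)$.

Thus $\cB$ is the Borel set of structures that have a good element. Let
$\cG(M)$ be the group $H$ obtained from the least good element of $M$.
\end{proof}

\end{document}
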